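# Optimal Spatially Randomized Designs for Policy Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much spatial randomization can reduce the mean squared error (MSE) of an average treatment effect estimator, relative to a global design, when an experiment is repeated daily and the errors are spatially correlated. Let $r$ be the interference range and $\nu$ the strength of the correlation. Yang, Shi, Yao, Wang and Zhu (2024) bounded the MSE ratio by $(r+1)^2/\nu$ in a parametric model and by $(r+1)^2 2^r/\nu$ in a semiparametric model. We construct designs that attain $(\mathrm e/2)(r+1)/\nu$ and $80(r+1)/\nu$, respectively, on every interference structure. Under arbitrary neighborhood interference we attain $(2+o(1))\,r\log r/\nu$. All three orders are optimal among all designs and estimators, and the constant $\mathrm e/2$ is asymptotically exact. Inverse propensity weighting cannot beat the order $r^2/\nu$ in general, whatever the design. We also treat known covariances, testing power and a dynamic parametric model.

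## 1. Introduction

A ride-sourcing platform that tests a new subsidy wants to know the effect of adopting it throughout a city. Treating the whole city alike on each day avoids spillovers, but it leaves the estimator exposed to shocks shared by all regions. Varying the treatment over space averages these shocks out, but neighboring regions then interfere with each other. The design problem is to find the best compromise.

Yang et al. (2024) quantified this compromise for experiments with independent daily replicates. They compared individual- and cluster-randomized designs with the global design. Their bounds for the individual-randomized design grow quadratically in the interference range $r$ for linear outcomes, and exponentially for nonlinear outcomes. Their cluster bounds depend on the geometry of the clusters and need further assumptions. Later designs for general networks reduce the exponential dependence to a quadratic one. This leaves open what the best dependence on $r$ is.

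We answer this question, and our contributions are threefold. First, we propose three designs that use only the interference structure. Their guarantees require no geometric condition and no knowledge of the error covariance. Second, we prove matching lower bounds, which apply to every estimator and to designs that adapt to earlier days. The table gives the factor multiplying $1/\nu$ in the MSE ratio.

| Outcome model | Yang et al., individual design | This paper | Lower bound |
|---|---|---|---|
| Parametric | $(r+1)^2$ | $(\mathrm e/2)(r+1)$ | $(\mathrm e/2-o(1))\,r$ |
| Semiparametric | $(r+1)^2 2^r$ | $80(r+1)$ | $r+1$ |
| Arbitrary neighborhood interference | not covered | $(2+o(1))\,r\log r$ | $c\,r\log r$ |

Third, for a given structure and a given covariance, we approximate the optimal variance by a semidefinite program. The approximation factor under arbitrary neighborhood interference is logarithmic, and we show that this is unavoidable for that program.

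### 1.1. Related work

***Designs for nonlinear interference.*** Zhu et al. (2025) optimize the clusters used by the doubly robust (DR) estimator of Yang et al., allowing arbitrary neighborhood interference. For a single experiment with fixed potential outcomes, Kandiros et al. (2024) improve on graph cluster randomization (Ugander et al., 2013). Their variance bound is governed by the largest eigenvalue of the two-hop graph, which can be of order $r^2$. Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026) develop minimax theory for that setting.

These procedures use a unit's outcome only when its whole neighborhood has the same treatment. Proposition 2.6 shows that no such procedure beats $r^2$ in our setting. Our improvement uses the daily replicates and the assumption, made by Yang et al. and Zhu et al., that the errors do not depend on treatment. It does not carry over to fixed potential outcomes. The device of selecting units and treating their entire neighborhoods, used in our Designs I and II, appears in Kandiros et al. (2024) and in the lit-ball design of Karwa and Airoldi.

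***Designs for linear interference.*** The closest work on linear outcomes is Borusyak, Hull and Munro (2026). They jointly optimize a design and a recentered instrument in a constant-effects model, under Schatten-norm constraints on the errors that include the trace constraint relevant here. They whiten the instrument and apply Gaussian rounding with correlations given by neighborhood overlaps; see also Thiyageswaran et al. (2026). In our parametric model this approach leads to the factor $(\pi/2)(r+1)$, and the first half of Theorem 2.7 is an adaptation of it. Our contribution in that model is the smaller, asymptotically exact constant $\mathrm e/2$.

***Other ingredients.*** Our weights are Riesz representers in the sense of Harshaw, Sävje and Wang (2022); see also Cortez-Rodriguez, Eichhorn and Yu (2023). Integrating a derivative along the treatment probability is the idea behind the Margulis–Russo formula, and such derivatives are related to spillover effects by Hu, Li and Wager (2022). The extremal problem in Proposition 2.5 is related to moment bounds for i.i.d. sums studied by de la Peña, Ibragimov and Jordan (2004) and by Li and Prokhorov (2024), who consider two-point extremal laws. We do not use their results.

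### 1.2. Outline of the paper

Section 2 introduces the designs and states the results on estimation and testing. Section 3 covers the dynamic parametric model. Section 4 gives a numerical illustration, and Section 5 lists what remains open. All proofs are in the Supplement at the end.

## 2. Nondynamic Setting

### 2.1. Problem formulation

There are $R$ units observed on $N$ days. Unit $\iota$ has a set $\mathcal N_\iota\not\ni\iota$ of $n_\iota$ interference neighbors. Write
$$\bar{\mathcal N}_\iota=\mathcal N_\iota\cup\{\iota\},\qquad \mathcal M_k=\{\iota:k\in\bar{\mathcal N}_\iota\},\qquad d=r+1 .$$
The structure has *range at most $r$* if $|\bar{\mathcal N}_\iota|\le d$ and $|\mathcal M_k|\le d$ for all $\iota,k$. For a symmetric neighbor relation this just says $\max_\iota n_\iota\le r$.

On day $i$ we assign $A_i\in\{0,1\}^R$ and observe covariates $O_i$ and outcomes
$$Y_{i\iota}=h_\iota(A_i,O_i)+e_{i\iota}.\tag{1}$$
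The pairs $(O_i,e_i)$ are i.i.d., and each $h_\iota(a,O)$ is square integrable. The vector $e_i$ is independent of $O_i$ and of the assignment. It has mean zero and positive definite covariance $\mathbb V$. Put $\tau(o)=\sum_\iota\{h_\iota(\mathbf 1,o)-h_\iota(\mathbf 0,o)\}$. The target is $\tau=\mathbb E\tau(O)$, and we write
$$\sigma_O^2=\operatorname{Var}\tau(O),\qquad \nu=\mathbf 1^\top\mathbb V\mathbf 1/\operatorname{tr}\mathbb V .$$

**Modeling interference.** Let $\bar a_\iota$ be the mean of $a_k$ over $k\in\mathcal N_\iota$, with $\bar a_\iota=0$ if $n_\iota=0$. We assume that $h_\iota(\cdot,o)$ lies in a linear space $\mathcal F_\iota$, chosen in one of three ways.

- **(P)** Affine functions of $(a_\iota,\bar a_\iota)$.
- **(S)** All functions of $(a_\iota,\bar a_\iota)$.
- **(G)** All functions of $(a_k)_{k\in\bar{\mathcal N}_\iota}$.

Models (P) and (S) contain the parametric and semiparametric models of Yang et al. Model (G) is that of Zhu et al. (2025).

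**Experimental designs.** A *design* is the law of a pair $(A,w)\in\{0,1\}^R\times\mathbb R^R$ with $\mathbb E|w|^2<\infty$. The pair is drawn afresh each day, independently of everything else. The design is *valid* for a model if
$$\mathbb E\{w_\iota f(A)\}=f(\mathbf 1)-f(\mathbf 0)\qquad\text{for all }\iota\text{ and all }f\in\mathcal F_\iota .\tag{2}$$
In particular $\mathbb Ew=0$. We write $W=\mathbb Eww^\top$. Inverse propensity weights are one solution of (2). The global design tosses one fair coin for all units and has $w_\iota=2(2A_\iota-1)$.

### 2.2. Parametric and semiparametric learning

Split the days into two halves. For a day in one half, let $\hat h_\iota(\cdot,o)\in\mathcal F_\iota$ be fitted on the other half, as in Chernozhukov et al. (2018). Define
$$\hat\tau=\frac1N\sum_{i=1}^N\hat\tau_i,\qquad \hat\tau_i=\sum_{\iota}\Big[\hat h_\iota(\mathbf 1,O_i)-\hat h_\iota(\mathbf 0,O_i)+w_{i\iota}\{Y_{i\iota}-\hat h_\iota(A_i,O_i)\}\Big].$$
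With inverse propensity weights this is the DR estimator. All limits in $N$ are taken with $R$ fixed.

**Assumption 2.1.** For each $\iota$ and each $a$ with $\mathbb P(A=a)>0$, we have $\mathbb E\{\hat h_\iota(a,O)-h_\iota(a,O)\}^2\to0$.

No convergence rate is required. The DR estimator needs this condition only at $a=\mathbf 0,\mathbf 1$, whereas we need it at every assignment that occurs.

**Proposition 2.2.** *For a valid design under Assumption 2.1, $\hat\tau$ is unbiased and $N\cdot\operatorname{MSE}(\hat\tau)\to\sigma_O^2+\operatorname{tr}(\mathbb VW)$. Moreover, $\sqrt N(\hat\tau-\tau)$ is asymptotically normal with this variance.*

The global design has $W=4\cdot\mathbf 1\mathbf 1^\top$. The efficiency ratio studied by Yang et al. is therefore
$$Q:=\lim_{N\to\infty}\frac{N\cdot\operatorname{MSE}(\hat\tau)-\sigma_O^2}{N\cdot\operatorname{MSE}(\hat\tau^{g})-\sigma_O^2}=\frac{\operatorname{tr}(\mathbb VW)}{4\cdot\mathbf 1^\top\mathbb V\mathbf 1}\le\frac{\|W\|_{\rm op}}{4\nu},\tag{3}$$
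where $\hat\tau^g$ is the estimator under the global design. So we look for valid weights that are nearly uncorrelated across units. In each design below, every unit has its own random input, which moves the treatments in its whole neighborhood.

**Design I (parametric).** Let $p=1/(2d)$ and draw independent Bernoulli$(p)$ *seeds* $g_1,\dots,g_R$. Attach to unit $k$ the seeds $g_\iota$ with $\iota\in\mathcal M_k$, together with $d-|\mathcal M_k|$ further independent seeds. Set $A_k=1$ if any of these $d$ seeds equals 1, and set
$$w_\iota=\frac{g_\iota-p}{p(1-p)^d}.$$

**Design II (semiparametric).** Let $p=1/(20d)$. Draw independently a fair sign $s$, Bernoulli$(p)$ seeds $g_\iota$, and $U\sim\operatorname{Unif}(0,1)$. Given $U$, draw independent Bernoulli$(U)$ variables $b_1,\dots,b_R$. Put
$$X_k=\max\Big\{b_k,\ \max_{\iota\in\mathcal M_k}g_\iota\Big\}.$$
Assign $A=X$ if $s=1$ and $A=\mathbf 1-X$ if $s=-1$.

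To define $w_\iota$, call $k$ *covered* if $g_{\iota'}=1$ for some $\iota'\in\mathcal M_k\setminus\{\iota\}$. Let $m$ be the number of covered units in $\mathcal N_\iota$. Let $j$ and $z$ be the numbers of uncovered units in $\mathcal N_\iota$ with $b_k=1$ and $b_k=0$, respectively. Set
$$\phi_\iota=\mathbb I(\iota\text{ is not covered})\,(j+1+b_\iota m)\,(z-m+1)_+,\qquad w_\iota=\frac{2s\,(g_\iota-p)}{p(1-p)}\cdot\frac{\phi_\iota}{\mathbb E\phi_\iota}.$$

**Design III (arbitrary neighborhood interference).** Take Euclidean vectors $u_k,v_\iota$ and a number $L\ge1$ such that
$$|u_k|\le1,\qquad \sum_k u_ku_k^\top\preceq LI,\qquad \langle v_\iota,u_k\rangle=1\ \text{ for }k\in\bar{\mathcal N}_\iota .\tag{4}$$
Put $t=\sqrt{2\log(2L)}$ and $T=t+2$. Let $\psi(x)=\cos^2\{\pi(|x|-t)_+/4\}$ for $|x|\le T$, and $\psi(x)=0$ otherwise. Draw $g$ from the log-concave density
$$q(g)\propto \mathrm e^{-|g|^2/2}\prod_k\psi(\langle u_k,g\rangle),$$
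and independently draw $U\sim\operatorname{Unif}(-T,T)$. Set
$$A_k=\mathbb I(\langle u_k,g\rangle+U>0),\qquad w_\iota=-2T\,\langle v_\iota,\nabla\log q(g)\rangle .$$
The default choice is $u_k=d^{-1/2}\mathbf 1_{\mathcal M_k}$, $v_\iota=d^{1/2}\mathbf 1_{\{\iota\}}$ and $L=d$. We write
$$C(L)=(t+2)^2(1+1/t),$$
so that $C(L)=(2+o(1))\log L$ as $L\to\infty$.

### 2.3. Estimation accuracy in the nondynamic setting

**Theorem 2.3.** *For every structure of range at most $r$ and every $\mathbb V$, the following hold.*

1. *Design I is valid for* (P)*, and*
$$Q=\frac12\Big(1-\frac1{2d}\Big)^{1-2d}\,\frac{r+1}{\nu}<\frac{\mathrm e}{2}\cdot\frac{r+1}{\nu}.$$
2. *Design II is valid for* (S)*, and $Q\le 80(r+1)/\nu$.*
3. *Design III with the default choice is valid for* (G)*, and $Q\le C(r+1)\,(r+1)/\nu$.*

When $\nu\asymp R$, parts 1 and 2 give $Q=O(r/R)$. Yang et al. obtain this order in the parametric model for clusters of size about $r$ with small boundaries. Here it holds for every structure, and for nonlinear outcomes as well.

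**Optimality.** For a model $\mathcal F$, let $V^*_{\mathcal F}$ be the infimum of $\operatorname{tr}(\mathbb VW)$ over valid designs. This is a lower bound for all procedures, not only for estimators of the form $\hat\tau$. Indeed, Lemma S.1 gives a one-parameter submodel $h=\theta f$ with Gaussian errors in which every estimator, under every sequentially adaptive assignment rule, satisfies
$$\sup_{|\theta|\le b}N\cdot\operatorname{MSE}\ \ge\ \frac{V^*_{\mathcal F}}{1+\pi^2V^*_{\mathcal F}/(Nb^2)}\qquad(b>0).\tag{5}$$
Define
$$\Lambda_{\mathcal F}(r)=\sup\frac{V_{\mathcal F}^*}{4\operatorname{tr}\mathbb V},$$
where the supremum is over all structures of range at most $r$ and all $\mathbb V$. Then $\Lambda_{\mathcal F}(r)$ is the smallest factor for which a guarantee $Q\le\Lambda_{\mathcal F}(r)/\nu$ is possible, even when $\mathbb V$ is known.

**Theorem 2.4.** *There is an absolute constant $c>0$ such that the following hold, with $o(1)$ referring to $r\to\infty$.*

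1. $\Lambda_{\rm P}(r)=(\mathrm e/2+o(1))\,r$.
2. $r+1\le\Lambda_{\rm P}(r)\le\Lambda_{\rm S}(r)\le80(r+1)$.
3. $c\,r\log r\le\Lambda_{\rm G}(r)\le(2+o(1))\,r\log r$.

*The lower bound in part 2 holds on each individual structure with $n_\iota=r$ for all $\iota$: there, $\sup_{\mathbb V}V^*_{\rm P}/(4\operatorname{tr}\mathbb V)\ge r+1$.*

Thus a nonlinear response to the treated fraction of neighbors costs only a constant factor. An arbitrary response costs a factor of order $\log r$.

**Remark 1.** The lower bounds are not caused by weak correlation. Adding $(\operatorname{tr}\mathbb V/R)\mathbf 1\mathbf 1^\top$ to $\mathbb V$ doubles the trace, cannot decrease $V^*_{\mathcal F}$, and makes $\nu\ge R/2$. Disjoint copies of a structure make $R$ as large as desired. So the orders $r/R$ and $(r\log r)/R$ are optimal when $\nu\asymp R$.

The exact constant in part 1 comes from the following inequality.

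**Proposition 2.5.** *If $X$ is infinitely divisible with mean zero and finite variance, then*
$$\mathbb E|X|\le\sqrt{2/\mathrm e}\,(\operatorname{Var}X)^{1/2}.$$
*Equality holds for a centered Poisson variable with parameter $1/2$.*

The extremal law is the limiting law of the number of active seeds attached to a unit in Design I.

**Comparison with inverse propensity weighting.** For a symmetric structure, one can color the units with $r^2+1$ colors so that units of the same color have disjoint sets $\bar{\mathcal N}_\iota$. Pick a color at random and toss an independent fair coin for each of its neighborhoods. Weighting these units by their inverse selection probabilities gives $Q\le(r^2+1)/\nu$ in (G). This is the analogue in our setting of the bound of Kandiros et al. (2024). The next result shows that its order is the limit of all such weighting.

**Proposition 2.6.** *For every even $r\ge2$ there are a structure of range $r$ and a covariance $\mathbb V$ with the following property. If a design is valid for* (P) *and $w_\iota=0$ whenever $A$ is not constant on $\bar{\mathcal N}_\iota$, then $Q\ge(r+2)^2/(8\nu)$.*

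**Known covariance.** When $\mathbb V$ is known, the design can be tailored to it. Let $S_1$ be the minimum of $4\sum_{\iota,\iota'}\mathbb V_{\iota\iota'}\langle v_\iota,v_{\iota'}\rangle$ over vectors $v_\iota$ and unit vectors $u_k$, subject to
$$\langle v_\iota,u_\iota\rangle=1,\qquad\sum_{k\in\mathcal N_\iota}\langle v_\iota,u_k\rangle=n_\iota .$$
Let $S_2$ be the same minimum subject to $\langle v_\iota,u_k\rangle=1$ for all $k\in\bar{\mathcal N}_\iota$. Both are semidefinite programs of order $2R$.

**Theorem 2.7.** *For every structure and every $\mathbb V$,*
$$S_1\le V^*_{\rm P}\le\frac\pi2S_1,\qquad S_2\le V^*_{\rm G}\le C(R)\,S_2 .$$
*The order $\log R$ of the last factor cannot be improved.*

### 2.4. Testing power in the nondynamic setting

Let $\hat\sigma^2$ be the sample variance of $\hat\tau_1,\dots,\hat\tau_N$. Reject $H_0:\tau\le0$ when $\sqrt N\hat\tau/\hat\sigma\ge c_\delta$, where $c_\delta=\Phi^{-1}(1-\delta)$.

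**Corollary 2.8.** *Fix a valid design. Consider regression functions that converge in $L^2$ as $N\to\infty$, satisfy Assumption 2.1, and have $\sqrt N\tau\to\zeta$. Then the rejection probability tends to*
$$\Phi\Big(\zeta\big/\sqrt{\sigma_O^2+\operatorname{tr}(\mathbb VW)}-c_\delta\Big).$$

With bounded error variances, Designs I and II therefore detect signals $\zeta\gg(\sigma_O^2+rR)^{1/2}$. The conditions given by Yang et al. for the individual-randomized design are $\zeta\gg r\sqrt R$ in their parametric model, where $\sigma_O=0$, and $\zeta\gg(\sigma_O^2+r2^rR)^{1/2}$ in their semiparametric model.

## 3. Dynamic Setting

Suppose that each day has $M$ periods. Omitting the day index, the dynamic parametric model of Yang et al. is
$$\begin{aligned}Y_{\iota t}&=\alpha_{\iota t}+O_{\iota t}^\top\beta_{\iota t}+\gamma_{\iota t}A_{\iota t}+\theta_{\iota t}\bar A_{\iota t}+e_{\iota t},\\ O_{\iota,t+1}&=\Lambda_{\iota t}+B_{\iota t}O_{\iota t}+\Gamma_{\iota t}A_{\iota t}+\Theta_{\iota t}\bar A_{\iota t}+E_{\iota t}.\end{aligned}$$
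The errors have mean zero and finite variance. They are independent across periods and independent of the initial states and the assignments. The target is the effect on $\sum_{\iota,t}Y_{\iota t}$ of always treating rather than never treating.

Let $c_{\iota t}^\top=\sum_{k>t}\beta_{\iota k}^\top B_{\iota,k-1}\cdots B_{\iota,t+1}$. Let $\mathbb V^u$ be the covariance matrix, across units, of $\sum_t(e_{\iota t}+c_{\iota t}^\top E_{\iota t})$. Put $\eta=\mathbf 1^\top\mathbb V^u\mathbf 1/\operatorname{tr}\mathbb V^u$.

**Corollary 3.1.** *Draw the assignment once a day, hold it fixed during the day, and apply $\hat\tau$ to the daily totals with the initial states as covariates. Under Assumption 2.1, Design I has $Q<(\mathrm e/2)(r+1)/\eta$ relative to the global design analyzed in the same way.*

The corresponding bound of Yang et al. is $(r+1)^2/\eta$.

## 4. Numerical Illustration

The ratio for Design I is known in closed form, so it can be evaluated without simulation. One configuration of Yang et al. has $R=144$ units in the unit square, with error covariance $0.9^{\,\mathrm{distance}/2}$. Every entry of $\mathbb V$ then exceeds $0.928$, so $\nu>133$.

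| $r$ | Individual design (reported) | Cluster design (reported) | Design I (limit) |
|---|---|---|---|
| 3 | 0.117 | 0.185 | $<0.039$ |
| 4 | 0.187 | 0.246 | $<0.049$ |
| 6 | 0.357 | 0.271 | $<0.069$ |

The reported values are their parametric Monte Carlo ratios at $N=30$, while the last column is a limit as $N\to\infty$. The constants for Designs II and III are much larger. For ranges this small, the coloring bound $r^2+1$ is numerically better than parts 2 and 3 of Theorem 2.3.

## 5. Concluding Remarks

We have determined the optimal order of the gain from spatial randomization in three outcome models, and the leading constant in the parametric one. Several questions remain open. We have not determined the leading constants in (S) and (G), nor a constant-factor version of Theorem 2.7 for (S). Our upper bounds are first-order in $N$, and the cost of fitting the regression functions may matter in short experiments. Finally, we have not treated errors that depend on treatment, or nonlinear dynamics.

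## Supplement: Proofs

### S.1. The estimator and the optimal variance

*Proof of Proposition 2.2 and Corollary 2.8.* Put $D=\hat h-h$. Then $\hat\tau_i=\tau(O_i)+w_i^\top e_i+\epsilon_i$, where
$$\epsilon_i=\sum_\iota\{D_\iota(\mathbf 1,O_i)-D_\iota(\mathbf 0,O_i)-w_{i\iota}D_\iota(A_i,O_i)\}.$$
By (2), $\epsilon_i$ is the centered version of $-w_i^\top D(A_i,O_i)$, given $O_i$ and the other half of the data. Hence it has conditional mean zero, and
$$\mathbb E\epsilon_i^2\le\mathbb E|w|^2\sum_{a:\,\mathbb P(A=a)>0}\mathbb E|D(a,O)|^2\to0 .$$
Within one half, the $\epsilon_i$ are conditionally independent given the other half. So $N^{-1/2}\sum_i\epsilon_i\to0$ in $L^2$. The remaining terms $\tau(O_i)+w_i^\top e_i$ are i.i.d. with mean $\tau$ and variance $\sigma_O^2+\operatorname{tr}(\mathbb VW)$. This proves the proposition.

The same decomposition shows that $\hat\sigma^2$ is consistent. Along a sequence of models converging in $L^2$, the squares of the i.i.d. terms are uniformly integrable. Lindeberg's theorem and Slutsky's lemma then give the corollary. ∎

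For $f=(f_\iota)\in\prod_\iota\mathcal F_\iota$, define
$$\Delta(f)=\sum_\iota\{f_\iota(\mathbf 1)-f_\iota(\mathbf 0)\},\qquad J(f)=\max_af(a)^\top\mathbb V^{-1}f(a).$$
The next lemma is a form of Elfving's (1952) theorem.

**Lemma S.1.** *We have $V^*_{\mathcal F}=\max_{f\ne0}\Delta(f)^2/J(f)$. Moreover,* (5) *holds for a maximizer normalized by $\Delta(f)=1$.*

*Proof.* For a valid design, $\Delta(f)=\mathbb E\,w^\top f(A)$. The Cauchy–Schwarz inequality gives $\Delta(f)^2\le\operatorname{tr}(\mathbb VW)J(f)$.

Conversely, $J$ is a squared norm, so it has a minimizer $f$ on $\{\Delta=1\}$. Apply the optimality condition for a maximum of finitely many convex quadratics. It gives a random $A$, supported where the maximum in $J(f)$ is attained, such that
$$\mathbb E f(A)^\top\mathbb V^{-1}\tilde f(A)=J(f)\Delta(\tilde f)\qquad\text{for all }\tilde f .$$
Thus $w=\mathbb V^{-1}f(A)/J(f)$ is valid and has $\operatorname{tr}(\mathbb VW)=1/J(f)$.

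In the Gaussian submodel $h=\theta f$ we have $\tau=\theta$. Under any adaptive rule, the Fisher information is at most $NJ(f)=N/V^*_{\mathcal F}$. The prior $b^{-1}\cos^2\{\pi\theta/(2b)\}$ on $[-b,b]$ has information $\pi^2/b^2$. The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by the reciprocal of the sum of these two quantities. This is (5). ∎

### S.2. Proof of Theorem 2.3

For a Bernoulli$(p)$ variable $g$ and any function $F$,
$$\mathbb E\Big\{\frac{g-p}{p(1-p)}F(g)\Big\}=F(1)-F(0).\tag{6}$$

**Design I.** Let $k\in\bar{\mathcal N}_\iota$. Switching $g_\iota$ changes $A_k$ exactly when the other $d-1$ seeds of $k$ vanish, which has probability $(1-p)^{d-1}$. So (6) gives $\mathbb Ew_\iota A_k=1$. Together with $\mathbb Ew_\iota=0$, this proves (2) for (P).

The weights are independent, so
$$W=p^{-1}(1-p)^{1-2d}I=2d\{1-1/(2d)\}^{1-2d}I .$$
Now apply (3) and the inequality $(1-1/n)^{1-n}<\mathrm e$.

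**Design II: validity.** Fix $\iota$ and write $n=n_\iota$ and $\mu_\iota=\mathbb E\phi_\iota$. Let $X'$ be the vector $X$ computed with $g_\iota=0$. The variable $\phi_\iota$ depends on neither $g_\iota$ nor $s$, and $g_\iota=1$ forces $X=1$ on $\bar{\mathcal N}_\iota$. By (6),
$$\mathbb E\,w_\iota f(A)=f(\mathbf 1)-f(\mathbf 0)-\mu_\iota^{-1}\,\mathbb E\big[\phi_\iota\{f(X')-f(\mathbf 1-X')\}\big].\tag{7}$$

Condition on the seeds, and suppose that $\iota$ is not covered. Then $X'_\iota=b_\iota$, and $X'$ has $x=m+j$ ones in $\mathcal N_\iota$. Put $Z=(n-m+1)(n-m+2)$. Integrating over $U$, the conditional probability of the pair $(b_\iota,j)$ is $(j+1)/Z$ when $b_\iota=1$, and $(z+1)/Z$ when $b_\iota=0$.

Let $\omega(x)=(x-m+1)_+(n-x-m+1)_+$. After weighting by $\phi_\iota$, the exposures $(X'_\iota,x)=(1,x)$ and $(0,x)$ have masses
$$\frac{(x+1)\,\omega(x)}{Z}\qquad\text{and}\qquad\frac{(n-x+1)\,\omega(x)}{Z},\tag{8}$$
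respectively. Since $\omega(x)=\omega(n-x)$, these masses are invariant under $(1,x)\leftrightarrow(0,n-x)$. This is exactly how the exposure changes when $X'$ is replaced by $\mathbf 1-X'$. So the last term of (7) vanishes for every $f$ in (S).

**Design II: normalization.** Put $\mu^0=(n+2)(n+3)/6$ and $y=m/(n+1)$. Suppose that $\iota$ is uncovered and $m\le n/2$. Summing (8) gives
$$\mathbb E(\phi_\iota\mid\text{seeds})=\mu^0\,\frac{(n-2m+1)(n-2m+2)(n-2m+3)}{(n-m+1)(n-m+2)(n+3)}\ge\mu^0\frac{(1-2y)^3}{(1-y)^2}\ge\mu^0(1-4y).$$
If $m>n/2$, then $1-4y<0$. So in all cases the conditional mean is at least $\mu^0\{1-4y-\mathbb I(\iota\text{ covered})\}$. Each unit is covered with probability at most $pd=1/20$. Hence
$$\mu_\iota\ge\tfrac34\mu^0=(n+2)(n+3)/8 .$$

The two numerical factors of $\phi_\iota$ are nonnegative and sum to at most $n+2$. Thus $\phi_\iota\le(n+2)^2/4$, and $0\le\phi_\iota/\mu_\iota\le2$.

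**Design II: covariance.** On the diagonal,
$$\frac{W_{\iota\iota}}4=\frac{\mathbb E(\phi_\iota/\mu_\iota)^2}{p(1-p)}\le\frac2{p(1-p)}\le43d .$$
For $\iota'\ne\iota$, let $\partial_{\iota'}$ denote the value at $g_{\iota'}=1$ minus the value at $g_{\iota'}=0$. Two applications of (6) give
$$\frac{W_{\iota\iota'}}4=\mathbb E\Big(\frac{\partial_{\iota'}\phi_\iota}{\mu_\iota}\cdot\frac{\partial_\iota\phi_{\iota'}}{\mu_{\iota'}}\Big).$$
The second factor is at most 2 in absolute value.

Covering one more neighbor of $\iota$ changes $j+1+b_\iota m$ by at most 1, and decreases $(z-m+1)_+$ by at most 2. It therefore changes $\phi_\iota$ by at most $2(n+2)$. Consequently,
$$\frac{|\partial_{\iota'}\phi_\iota|}{\mu_\iota}\le2\,\mathbb I(\iota'\in\mathcal M_\iota)+\frac{16}{n+3}\,|\mathcal N_\iota\cap\bar{\mathcal N}_{\iota'}| .$$
Since $\sum_{\iota'}|\mathcal N_\iota\cap\bar{\mathcal N}_{\iota'}|=\sum_{k\in\mathcal N_\iota}|\mathcal M_k|\le nd$, the right side sums over $\iota'$ to at most $18d$.

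Every absolute row sum of the symmetric matrix $W/4$ is therefore at most $43d+36d<80d$. Part 2 follows from (3).

**Design III.** We prove a statement for general vectors.

**Lemma S.2.** *Under* (4)*, Design III is valid for* (G)*, and $W\preceq4C(L)\,(\langle v_\iota,v_{\iota'}\rangle)_{\iota,\iota'}$.*

*Proof.* The density $q$ is continuously differentiable, with a Lipschitz gradient. It and its derivatives up to second order decay like a Gaussian times a polynomial.

Fix $\iota$ and $f\in\mathcal F_\iota$. Let $a(g,x)$ have coordinates $\mathbb I(\langle u_k,g\rangle+x>0)$, and put $F(x)=\mathbb Ef(a(g,x))$. By (4), the vectors $a(g,x)$ and $a(g+xv_\iota,0)$ agree on $\bar{\mathcal N}_\iota$. Hence
$$F(x)=\int f(a(g,0))\,q(g-xv_\iota)\,dg,\qquad F'(x)=-\mathbb E\big\{f(a(g,x))\langle v_\iota,\nabla\log q(g)\rangle\big\}.$$
It follows that $\mathbb Ew_\iota f(A)=F(T)-F(-T)$. This equals $f(\mathbf 1)-f(\mathbf 0)$, because $|\langle u_k,g\rangle|<T$ almost surely for every $k$.

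Next, $W_{\iota\iota'}=4T^2v_\iota^\top\mathcal Jv_{\iota'}$, where $\mathcal J=\mathbb E(\nabla\log q)(\nabla\log q)^\top$. Since $\int\nabla^2q=0$,
$$\mathcal J=-\mathbb E\nabla^2\log q=I+\sum_k\mathbb E\lambda(\langle u_k,g\rangle)\,u_ku_k^\top,\qquad\lambda=-(\log\psi)'' .$$
Here $\lambda(x)=0$ for $|x|<t$, and $\lambda(x)=\pi^2/\{8\psi(x)\}$ for $t<|x|<T$. In particular $\lambda$ is nondecreasing in $|x|$.

Let $\varphi$ be the standard normal density. Prékopa's (1973) theorem states that marginals of log-concave functions are log-concave. Together with $|u_k|\le1$, it shows that $\langle u_k,g\rangle$ has density $\varphi\psi\chi$ for an even log-concave function $\chi$. Such a function is nonincreasing in $|x|$. Chebyshev's association inequality and the Gaussian tail bound now give
$$\mathbb E\lambda(\langle u_k,g\rangle)\le\frac{\int\lambda\psi\varphi}{\int\psi\varphi}\le\frac{\pi^2}8\cdot\frac{2\{1-\Phi(t)\}}{2\Phi(t)-1}\le\frac{\pi^2}8\cdot\frac{\sqrt{2/\pi}}{Lt}\le\frac1{Lt}.$$
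We used $\mathrm e^{-t^2/2}=1/(2L)$ and $2\Phi(t)-1\ge1/2$. Thus $\mathcal J\preceq(1+1/t)I$. ∎

For the default vectors, $|u_k|\le1$ and
$$\sum_l\langle u_k,u_l\rangle=d^{-1}\sum_{\iota\in\mathcal M_k}|\bar{\mathcal N}_\iota|\le d .$$
Their Gram matrix therefore has norm at most $d$, so (4) holds with $L=d$. Lemma S.2 gives $W\preceq4C(d)\,dI$, which proves part 3. ∎

### S.3. Proof of Proposition 2.5

By Kolmogorov's representation, a centered infinitely divisible $X$ with finite variance satisfies
$$\log\mathbb E\,\mathrm e^{\mathrm itX}=\int\frac{\mathrm e^{\mathrm ity}-1-\mathrm ity}{y^2}\,\rho(dy),$$
where $\rho$ is a finite measure of mass $\operatorname{Var}X$. Integrands are interpreted by continuity at $y=0$. Let $\kappa=\sup\{\mathbb EX_+:\operatorname{Var}X\le1\}$. Since $\mathbb E|X|=2\mathbb EX_+$, we must show that $1/\kappa\ge\sqrt{2\mathrm e}$.

**Step 1: a maximizer and its first-order conditions.** The integrand above vanishes at infinity. So vague convergence of measures $\rho$ with mass at most 1 implies weak convergence of the laws. By uniform integrability, it also implies convergence of $\mathbb EX_+$. Hence the supremum is attained.

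By scaling, a maximizer $X$ has variance 1. Since $\kappa\sigma\le\kappa(1+\sigma^2)/2$ for every $\sigma$, it also maximizes
$$H(X)=\mathbb EX_+-\tfrac\kappa2\operatorname{Var}X$$
over all centered infinitely divisible laws with finite variance.

Adding an independent $N(0,\varepsilon)$ variable raises $\mathbb EX_+$ by at least $\mathbb P(X=0)\sqrt{\varepsilon/(2\pi)}$. Therefore $\mathbb P(X=0)=0$. For $y\ne0$, let $I_y$ be the open interval between $0$ and $-y$, and put
$$m(y)=\mathbb E(X+y)_+-\mathbb EX_+-y\,\mathbb P(X>0)=\mathbb E(|X+y|;\,X\in I_y).$$

Let $\mu$ be a finite measure with compact support in $\mathbb R\setminus\{0\}$. Add $\varepsilon\mu$ to the Lévy measure $y^{-2}\rho(dy)$. This convolves the law of $X$ with $\delta_0+\varepsilon\{\mu-\mu(\mathbb R)\delta_0\}+O(\varepsilon^2)$ and shifts it by $-\varepsilon\int y\,d\mu$. Since $X$ has no atom at 0, the change in $H$ is
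$$\varepsilon\int\{m(y)-\kappa y^2/2\}\,\mu(dy)+o(\varepsilon).$$
Any point mass $\mu$ is allowed when $\varepsilon>0$. Both signs of $\varepsilon$ are allowed when $\mu$ is a restriction of the Lévy measure. Hence $m(y)\le\kappa y^2/2$ for all $y$, with equality for $\rho$-almost every $y\neq0$.

At a point of equality, the convex function $m$ is differentiable and has slope $\kappa y$. The slope and the value of $m$ give
$$\mathbb P(X\in I_y)=\kappa|y|,\qquad\mathbb E(X+y\mid X\in I_y)=y/2 .\tag{9}$$
If $\rho(\{0\})>0$, then $X$ has a smooth density. Varying its Gaussian variance in both directions shows that this density equals $\kappa$ at 0.

Finally, (9) gives $\kappa=\mathbb EX_+=\mathbb EX_-\ge\mathbb E(|X|;X\in I_y)=\kappa y^2/2$. So $\rho$ is a probability measure on $[-\sqrt2,\sqrt2]$, and $X$ has all exponential moments.

**Step 2: exponential tilting.** Put $K(\theta)=\log\mathbb E\,\mathrm e^{\theta X}$. Differentiating the characteristic function gives the standard identity
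$$\mathbb E\{Xg(X)\}=\int\mathbb E\,\frac{g(X+y)-g(X)}y\,\rho(dy),$$
valid for smooth $g$ when $g$ and $g'$ grow at most exponentially. Let $\chi$ be smooth and nondecreasing, equal to 0 on $(-\infty,-1]$ and to 1 on $[1,\infty)$. Put $\chi_\varepsilon(x)=\chi(x/\varepsilon)$. The function $G(\theta)=\mathrm e^{-K(\theta)}\mathbb E\{\mathrm e^{\theta X}\chi_\varepsilon(X)\}$ takes values in $[0,1]$, and the identity gives
$$G'(\theta)=\mathrm e^{-K(\theta)}\int\mathbb E\Big\{\mathrm e^{\theta(X+y)}\,\frac{\chi_\varepsilon(X+y)-\chi_\varepsilon(X)}y\Big\}\rho(dy).$$

The integrand is nonnegative. Let $\varepsilon\to0$. For $\rho$-almost every $y\ne0$, the inner expectation has lower limit at least
$$|y|^{-1}\,\mathbb E(\mathrm e^{\theta(X+y)};X\in I_y)\ge\kappa\,\mathrm e^{\theta y/2},$$
by (9) and Jensen's inequality. If $\rho(\{0\})>0$, it tends to $\kappa$ at $y=0$. Since $\int G'\le1$, Fatou's lemma yields
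$$\frac1\kappa\ge\int_{\mathbb R}\mathrm e^{-K(\theta)}\int\mathrm e^{\theta y/2}\rho(dy)\,d\theta .\tag{10}$$

**Step 3: reduction to one jump size.** Put $\theta=\sqrt2\,x$. Let $u=y/\sqrt2\in[-1,1]$ with $y\sim\rho$, and write $\mathbb E_u$ for expectation over $u$. Then
$$\frac d{dx}K(\sqrt2\,x)=2\,\mathbb E_u\Big\{\mathrm e^{ux}\,\frac{\sinh ux}u\Big\}.$$
We have $|\sinh(ux)/u|\le|\sinh x|$, and both expressions have the sign of $x$. Hence $K(\sqrt2\,x)\le\Psi(x):=\mathbb E_u\Psi_u(x)$, where
$$\Psi_u(x)=2\int_0^x\mathrm e^{u\xi}\sinh\xi\,d\xi=\frac{\mathrm e^{(1+u)x}-1}{1+u}+\frac{\mathrm e^{-(1-u)x}-1}{1-u}.$$
Since $\Psi'(x)=2\sinh x\cdot\mathbb E_u\mathrm e^{ux}$, integration by parts on each half-line gives
$$\int(\mathbb E_u\mathrm e^{ux})\,\mathrm e^{-\Psi(x)}dx=\int\big(1-\mathrm e^{-\Psi(x)}\big)\frac{\cosh x}{2\sinh^2x}\,dx .$$
The right side is concave in $\Psi$. Apply Jensen's inequality, and then the same identity for each fixed $u$. Together with (10), this gives
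$$\frac1\kappa\ge\sqrt2\,\inf_{|u|\le1}\mathcal I(u),\qquad\mathcal I(u)=\int\mathrm e^{ux-\Psi_u(x)}dx .$$
The function $\mathcal I$ is even. It remains to show that $\log\mathcal I(u)\ge1/2$ on $[0,1]$.

**Step 4: a one-variable bound.** Let $Z$ have differential entropy $\operatorname{Ent}Z$ and moment generating function $M$. Jensen's inequality gives
$$\log\mathcal I(u)\ge L_Z(u):=\operatorname{Ent}Z+u\,\mathbb EZ-\frac{M(1+u)-1}{1+u}-\frac{M(u-1)-1}{1-u}.$$
Each $\Psi_u(x)$ is convex in $u$, so $L_Z$ is concave. It therefore suffices to check the endpoints of three intervals that cover $[0,1]$.

Let $G_k$ be a Gamma variable with shape $k$ and scale 1, and let $\gamma$ be Euler's constant. We use the following three variables.

| $Z$ | $\operatorname{Ent}Z$ | $\mathbb EZ$ | $M(\beta)$ |
|---|---|---|---|
| $Z_1\sim N(0,2/5)$ | $\frac12\log(4\pi\mathrm e/5)$ | $0$ | $\mathrm e^{\beta^2/5}$ |
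| $Z_2=\log(5G_3/12)$ | $\log2+3\gamma-\frac32$ | $\frac32-\gamma-\log\frac{12}5$ | $(5/12)^\beta\,\Gamma(3+\beta)/2$ |
| $Z_3=\frac12\log(2G_1)$ | $1+\gamma-\log2$ | $\frac12(\log2-\gamma)$ | $2^{\beta/2}\,\Gamma(1+\beta/2)$ |

Substitute $\Gamma(1/4)=3.62561$, $\Gamma(3/4)=1.22542$ and $\Gamma(7/8)=1.08965$, each correct to five decimals. This gives
$$\begin{aligned}L_{Z_1}(0)&>0.517,&\qquad L_{Z_1}(1/4)&>0.508,\\ L_{Z_2}(1/4)&>0.503,& L_{Z_2}(3/4)&>0.503,\\ L_{Z_3}(3/4)&>0.502,& L_{Z_3}(1)&=1/2 .\end{aligned}$$
The last value is exact: $Z_3$ has density $\mathrm e^{x-\Psi_1(x)}/\mathcal I(1)$, and $\mathcal I(1)=\sqrt{\mathrm e}$. This proves the inequality.

For the centered Poisson$(1/2)$ law, $\mathbb E|X|=\mathrm e^{-1/2}$ and $\operatorname{Var}X=1/2$, so equality holds. ∎

### S.4. Proof of Theorem 2.4

The upper bounds follow from Theorem 2.3. The inclusions (P) $\subset$ (S) $\subset$ (G) give $\Lambda_{\rm P}\le\Lambda_{\rm S}\le\Lambda_{\rm G}$. All lower bounds use Lemma S.1.

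**Part 2 and the final assertion.** Suppose that $n_\iota=r$ for all $\iota$, and let $B_{\iota k}=\mathbb I(k\in\bar{\mathcal N}_\iota)$. The function $f(a)=B(2a-\mathbf 1)$ belongs to (P) and has $\Delta(f)=2Rd$. Take $\mathbb V=BB^\top+\varepsilon I$. Then $B^\top\mathbb V^{-1}B\preceq I$, so $J(f)\le R$. Also $\operatorname{tr}\mathbb V=R(d+\varepsilon)$. Hence
$$V^*_{\rm P}/(4\operatorname{tr}\mathbb V)\ge d^2/(d+\varepsilon).$$
Let $\varepsilon\to0$.

**A construction for parts 1 and 3.** Let $\mathcal T$ be a family of $\ell$-subsets of $\{1,\dots,K\}$, where $\ell\le r$ and each element lies in at most $r$ of the sets. Put $q=\lfloor r/\ell\rfloor$. Create one unit for each $T\in\mathcal T$, and $q$ units $(x,1),\dots,(x,q)$ for each $x\le K$. Make $(x,i)$ and $T$ neighbors when $x\in T$. This symmetric structure has range at most $r$.

Suppose that $F_x(a)$ depends only on $(a_T)_{T\ni x}$ and belongs to the model at the units $(x,i)$. Let $\bar F$ be the average of the $F_x$, and suppose that for all $x$ and $a$,
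$$F_x(\mathbf 1)-F_x(\mathbf 0)=D,\qquad|F_x(a)|\le b,\qquad\frac1K\sum_x\{F_x(a)-\bar F(a)\}^2\le s^2 .$$
Set $f_{(x,i)}=F_x$ and $f_T=0$.

Every $f(a)$ lies in the $K$-dimensional space of vectors that are constant in $i$ and vanish on $\mathcal T$. Choose $\mathbb V$ with the following eigenvalues:

- $\alpha$ on the indicator vector of all the units $(x,i)$;
- $1$ on its orthogonal complement within that space;
- $1/R$ on all remaining directions.

Then $\Delta(f)=qKD$, $J(f)\le qK(b^2/\alpha+s^2)$ and $\operatorname{tr}\mathbb V\le\alpha+K$. Therefore
$$\frac{V^*_{\mathcal F}}{4\operatorname{tr}\mathbb V}\ge\frac{qKD^2}{4(b^2/\alpha+s^2)(\alpha+K)} .\tag{11}$$

**Part 1.** Fix $\ell<K$ and let $\mathcal T$ consist of all $\ell$-subsets. This is allowed once $r$ is large. Let $F_x$ be the mean of $2a_T-1$ over $T\ni x$. It belongs to (P), with $D=2$ and $b=1$.

Take real numbers $z_x$ with mean 0 and mean square 1. For $T$ uniform on $\mathcal T$,
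$$\frac1K\sum_xz_xF_x(a)=\frac1\ell\,\mathbb E\Big\{(2a_T-1)\sum_{x\in T}z_x\Big\}\le\frac1\ell\,\mathbb E\Big|\sum_{x\in T}z_x\Big| .$$
Let $\Sigma_n$ be the sum of $n$ draws with replacement from the $z_x$. Sampling without replacement lowers the expectation of convex functions of the sum (Hoeffding, 1963, Theorem 4). So the last expectation is at most $\mathbb E|\Sigma_\ell|$.

Let $\Pi$ be an independent Poisson$(\ell)$ variable. Then $\Sigma_\Pi$ is centered and infinitely divisible with variance $\ell$. Moreover, $\mathbb E(\Sigma_\Pi-\Sigma_\ell)^2=\mathbb E|\Pi-\ell|\le\sqrt\ell$. Proposition 2.5 gives
$$\mathbb E|\Sigma_\ell|\le c_\ell\sqrt\ell,\qquad c_\ell=\sqrt{2/\mathrm e}+\ell^{-1/4}.$$
Maximizing over $z$ shows that we may take $s^2=c_\ell^2/\ell$.

With $\alpha=\sqrt K$, (11) yields
$$\liminf_{r\to\infty}\frac{\Lambda_{\rm P}(r)}r\ge\frac1{(\ell K^{-1/2}+c_\ell^2)(1+K^{-1/2})}.$$
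Let $K\to\infty$ and then $\ell\to\infty$. The right side tends to $\mathrm e/2$.

**Part 3.** By part 2 we may assume $r\ge64^2$. Put $\ell=\lfloor\log_{64}r\rfloor$ and $K=\ell^2$. The Margulis–Gabber–Galil graph on $K$ vertices is an 8-regular multigraph whose second adjacency eigenvalue is at most $5\sqrt2$ (Hoory, Linial and Wigderson, 2006, Theorem 8.2). In particular it is connected.

Let $\mathcal T$ be its family of connected $\ell$-subsets. Each such set containing $x$ is traced by a walk of length $2(\ell-1)$ from $x$. So at most $64^\ell\le r$ of them contain $x$.

Call a connected set $S\ni x$ with $|S|\le\ell$ a *certificate* for $x$ if $a_T=1$ for every $T\in\mathcal T$ containing $S$. Let $\sigma_x(a)$ be the smallest size of a certificate, or $\ell+1$ if there is none. This function has three properties.

- It depends only on $(a_T)_{T\ni x}$.
- We have $\sigma_x(\mathbf 1)=1$ and $\sigma_x(\mathbf 0)=\ell+1$. The latter holds because each connected set of size at most $\ell$ extends to a member of $\mathcal T$.
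- If $x$ and $y$ are adjacent, then $\sigma_y\le\sigma_x+1$. This is trivial when $\sigma_x\ge\ell$. Otherwise, adding $y$ to a smallest certificate for $x$ gives a certificate for $y$.

Set $F_x=\ell+1-\sigma_x$, so that $D=b=\ell$. The spectral gap gives, for every $a$,
$$\sum_x(F_x-\bar F)^2\le\frac1{8-5\sqrt2}\cdot\frac12\sum_x\sum_{y\sim x}(F_x-F_y)^2\le\frac{4K}{8-5\sqrt2}<5K .$$
Take $s^2=5$ and $\alpha=\ell^2$ in (11). Since $q\ell\ge r/2$,
$$\frac{V^*_{\rm G}}{4\operatorname{tr}\mathbb V}\ge\frac{q\ell^2}{48}\ge\frac{r\lfloor\log_{64}r\rfloor}{96}.\tag{12}$$
This proves part 3. ∎

### S.5. Remaining proofs

*Proof of Proposition 2.6.* Arrange $R=(r/2+1)^2$ units in a square array. Make two units neighbors when they share a row or a column. Then $n_\iota=r$, and any two sets $\bar{\mathcal N}_\iota$ intersect.

All units with $w_\iota\ne0$ therefore have the same value of $2A_\iota-1$. Call it $s$, and set $s=1$ if there are no such units. By (2), $\mathbb E(s\,w_\iota)=\mathbb E\{w_\iota(2A_\iota-1)\}=2$. Hence
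$$\mathbf 1^\top W\mathbf 1=\mathbb E\Big(s\sum_\iota w_\iota\Big)^2\ge4R^2 .$$
For $\mathbb V=\mathbf 1\mathbf 1^\top+I$ we have $\nu=(R+1)/2$. Thus $Q\ge R/(R+1)=R/(2\nu)=(r+2)^2/(8\nu)$. ∎

*Proof of Theorem 2.7.* Given a valid design, regard $u_k=2A_k-1$ and $v_\iota=w_\iota/2$ as vectors in $L^2$. Then $|u_k|=1$ and $\langle v_\iota,u_k\rangle=\mathbb Ew_\iota A_k$. By (2), these vectors are feasible for $S_1$ in (P) and for $S_2$ in (G). Their objective value is $\operatorname{tr}(\mathbb VW)$. This proves both lower bounds.

Now take optimal vectors for $S_1$ and a standard Gaussian vector $g$. Set
$$A_k=\mathbb I(\langle u_k,g\rangle>0),\qquad w_\iota=\sqrt{2\pi}\,\langle v_\iota,g\rangle .$$
Then $\mathbb Ew_\iota A_k=\langle v_\iota,u_k\rangle$, so the design is valid for (P). Its variance is $\operatorname{tr}(\mathbb VW)=(\pi/2)S_1$.

Optimal vectors for $S_2$ satisfy (4) with $L=R$. Lemma S.2 then gives $V^*_{\rm G}\le C(R)S_2$.

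For sharpness, take the default vectors of Design III and extend each $u_k$ to unit length in a new coordinate. This shows that $S_2\le4d\operatorname{tr}\mathbb V$ on every structure. The structure in (12) has $R\le r\ell+r\ell^2\le r^2$. There, $V^*_{\rm G}/S_2\ge\lfloor\log_{64}r\rfloor/192$, which is at least a constant multiple of $\log R$. ∎

*Proof of Corollary 3.1.* Iterate the state equation with the treatments held fixed. The daily total $\sum_tY_{\iota t}$ equals an affine function of $O_{\iota1}$ plus
$$A_\iota\sum_t(\gamma_{\iota t}+c_{\iota t}^\top\Gamma_{\iota t})+\bar A_\iota\sum_t(\theta_{\iota t}+c_{\iota t}^\top\Theta_{\iota t})+\sum_t(e_{\iota t}+c_{\iota t}^\top E_{\iota t}).$$
This is model (P) with covariance $\mathbb V^u$ and the same target. Apply Theorem 2.3. ∎
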